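\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof for the stochastic Gierer--Meinhardt system]{A short proof of global existence for the stochastic Gierer--Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

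\begin{abstract}
The Gierer--Meinhardt system describes how an activator and an inhibitor create spatial patterns in a developing tissue. Hausenblas and Panda obtained martingale solutions of this system with multiplicative noise, in dimensions one and two, from a stochastic Schauder--Tychonoff theorem.

We give a short proof of their theorem, including all its moment bounds, which uses only linear equations, It\^o's formula and the contraction principle. It rests on two observations: a bounded weight makes the energy estimate for the activator linear, and the square root of the inhibitor is a Lipschitz function of the activator. The solution is constructed on the given probability space. It is pathwise unique also in dimension two, a case which they left open.
\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} Gierer--Meinhardt system, stochastic reaction-diffusion equations, Lyapunov functional, pathwise uniqueness.

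\noindent\textbf{AMS subject classification (2020):} Primary 60H15; Secondary 35K57, 92C15.

\section{Introduction}

Two substances which react with each other and diffuse at different speeds can turn a nearly uniform state into a pattern. This mechanism goes back to Turing \cite{Tu}. In the model of Gierer and Meinhardt \cite{GM}, an activator $u$ promotes its own production and that of an inhibitor $v$, which in turn slows the production of $u$.

\subsection{The Deterministic Model}
On a bounded domain $\CO\subset\mathbb R^d$, with Neumann boundary conditions and positive coefficients, the equations are
\[
\dot u=r_u\Delta u+\kappa_u\frac{u^2}{v}-\mu_uu,\qquad
\dot v=r_v\Delta v+\kappa_vu^2-\mu_vv .
\]
Global existence was studied by Rothe \cite{Ro}, Masuda and Takahashi \cite{MT}, Li, Chen and Qin \cite{LCQ}, and Jiang \cite{Ji}. The usual tools in this literature are functionals $\int u^\alpha v^{-\beta}dx$ and estimates for negative powers of $v$.

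\subsection{The Stochastic Model}
For $d=1,2$ we consider the Stratonovich system
\begin{equation}\label{GM}
\begin{aligned}
du&=\Big[r_u\Delta u+\kappa_u\frac{u^2}{v}-\mu_uu\Big]dt+\sigma_uu\circ dW_1, & u(0)&=u_0,\\
dv&=\big[r_v\Delta v+\kappa_vu^2-\mu_vv\big]dt+\sigma_vv\circ dW_2, & v(0)&=v_0,
\end{aligned}
\end{equation}
again with Neumann boundary conditions and positive coefficients. Kelkel and Surulescu \cite{KS} solved a saturated variant locally in time. Winter, Xu, Zhai and Zhang \cite{WXZZ} solved the stochastic shadow system globally. For \eqref{GM} itself, the main theorem of Hausenblas and Panda \cite[Theorem 2.6]{HP} gives a global martingale solution with moment bounds. There $u_0$ may be a distribution, and $v_0$ need not be bounded away from zero. They also prove pathwise uniqueness for $d=1$ and leave $d=2$ open.

We know of no other proof of this theorem. The fixed point method behind it is developed in \cite{HT,HKT}. The general results of Agresti and Veraar \cite{AV} and of Milesis and Salins \cite{MS} concern reactions of polynomial growth, and do not cover the singular term $u^2/v$.

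\subsection{Novelty of the Proof}
We write $u=U+w$, where $U$ solves the first equation without the term $u^2/v$ and thus carries the rough initial value. Two observations then suffice.

The first concerns the functional
\begin{equation}\label{lyap}
\int_\CO w^2\Big(L+\frac1{1+v}\Big)dx .
\end{equation}
If the constant $L$ is large, diffusion decreases it. Completing a square shows that the two reactions together contribute at most $C\int u^2(1+v^{-2})\,dx$. Since $\int u^2v^{-2}dx$ is dissipated by $\int v^{-1}dx$, we get a linear Gronwall inequality.

The second is that $v$ is obtained from $(v_0,u^2)$ by a positive linear map. Hence $\sqrt v$ obeys a pointwise triangle inequality as a function of $u$. This makes $u^2/v$ locally Lipschitz in $u$, in spite of the rough data.

Compared with \cite{HP}, we need no Schauder--Tychonoff theorem, no tightness and no change of probability space. The estimates for $\ln v$ and $u\ln v$ disappear, as does the separate proof of strict positivity. No result of \cite{HP} is used. Apart from basic stochastic calculus and standard facts on Sobolev spaces and the Neumann Laplacian, we quote only the solvability of linear coercive equations (Theorem \ref{var}).

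Several ingredients are borrowed. The estimate for $1/v$ in Proposition \ref{inh}(b) is that of \cite[Proposition 4.2]{HP}, with predecessors in \cite{Ji,WXZZ}; we reprove it. The functional \eqref{lyap} is a variant of those in \cite{MT,LCQ,Ji}, and weighting one component by a bounded function of the other is a familiar device, see \cite{HY}. The cut-off by a running norm follows de Bouard and Debussche \cite{dBD}. The triangle inequality is a form of the classical Cauchy--Schwarz inequality for positive maps.

Section \ref{sec:main} states the theorem. Section \ref{sec:proof} deduces it from the estimates proved in Section \ref{sec:aux}, and Section \ref{sec:uniq} adds uniqueness. Appendix \ref{app:tools} contains two standard tools, and Appendix \ref{app:const} comments on the constants.

\begin{notation}
The domain $\CO$ is a bounded interval, or a bounded planar domain with smooth boundary, and $T>0$ is fixed. The norm of $L^q=L^q(\CO)$ is $|\cdot|_q$. Let $A=-\Delta$ be the Neumann Laplacian, with orthonormal eigenfunctions $e_k$ and eigenvalues $\lambda_1\le\lambda_2\le\cdots$. For $\alpha\ge0$ let $H^\alpha=D((1+A)^{\alpha/2})$, and let $H^{-\alpha}$ be its dual. For $0\le\alpha\le1$, $H^\alpha$ is the usual Sobolev space. We put
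\[
\X=C([0,T];L^2)\cap L^2(0,T;H^1),\qquad
\|z\|_t^2=\sup_{s\le t}|z(s)|_2^2+\int_0^t|\nabla z|_2^2\,ds .
\]
Constants $c,C>0$ may depend on $T$, $\CO$, the coefficients, the noise and the exponents, but not on the initial data. Stopping times take values in $[0,T]$.
\end{notation}

\section{Hypotheses and the Main Result}\label{sec:main}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\PP)$ satisfy the usual conditions.

\begin{hypo}\label{noise}
For $j=1,2$ we have $\gamma_j>d$ and
\[
W_j(t)=\sum_k(1+\lambda_k)^{-\gamma_j/2}e_k\,\beta^j_k(t),
\]
where the $\beta^j_k$ are independent $(\mathcal F_t)$-Brownian motions.
\end{hypo}

\begin{hypo}\label{data}
The initial data are $\mathcal F_0$-measurable, $u_0\ge0$ as a distribution, and $v_0>0$ a.e. With $\xi_0=1/v_0$, for some $\rho\in[1,\frac65]$ and $p\ge4$,
\[
\EE|u_0|^2_{H^{1-\rho}}+\EE|v_0|_2+\EE|\xi_0|_p^p<\infty .
\]
\end{hypo}

\begin{definition}\label{sol}
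A \emph{strong solution} is a progressively measurable pair $(u,v)$ such that, almost surely,
\[
u\in C([0,T];H^{1-\rho})\cap L^2(0,T;H^{2-\rho}),\qquad v\in\X,
\]
$v>0$ a.e., $u^2/v\in L^1((0,T)\times\CO)$, and the integral form of \eqref{GM} holds in $H^{-2}$ for all $t\le T$. A \emph{martingale solution} consists of some filtered probability space, Wiener processes as above, and a strong solution on that space.
\end{definition}

\begin{theorem}\label{main}
Assume Hypotheses \ref{noise} and \ref{data}. Then \eqref{GM} has a strong solution, and hence a martingale solution. With $\xi=1/v$ and $D=\EE|u_0|^2_{H^{1-\rho}}+\EE|\xi_0|_1$, it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, for every $t$, we have $u(t)\ge0$, and $v(t)>0$ a.e.\ in $\CO$.
\item Almost surely, $u\in C([0,T];H^{1-\rho})$ and $v\in C([0,T];L^2)$.
\item The two components satisfy
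\begin{align*}
\EE\sup_{t\le T}|u|^2_{H^{1-\rho}}+2\,\EE\int_0^T|\nabla u|^2_{H^{1-\rho}}\,dt&\le CD,\\
\EE\sup_{t\le T}|v|_2+2\,\EE\Big(\int_0^T|\nabla v|_2^2\,dt\Big)^{1/2}&\le C\big(\EE|v_0|_2+D\big).
\end{align*}
\item The reciprocal of the inhibitor satisfies
\[
\EE\sup_{t\le T}|\xi|_p^p+p(p+1)\,\EE\int_0^T\!\!\int_\CO\xi^{p+2}|\nabla v|^2\,dx\,dt\le C\,\EE|\xi_0|_p^p .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The case $p=31/7$ contains \cite[Theorem 2.6]{HP}. There the three right-hand sides read $C_1(1+\EE|u_0|^2_{H^{1-\rho}})$, $C_2(1+\EE|v_0|_2)$ and $C_3(1+\EE|\xi_0|_p^p)$, with unspecified constants. We obtain $C_1=C(1+\EE|\xi_0|_1)$, $C_2=C(1+D)$ and $C_3=C$. Appendix \ref{app:const} shows that $C_1$ and $C_2$ cannot in general be independent of the data.
\end{remark}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Technical Preliminaries}
In the coefficients we also write the indices $1,2$ for $u,v$. Put $h_{jk}=\sigma_j(1+\lambda_k)^{-\gamma_j/2}e_k$. Agmon's inequality gives $|e_k|_\infty^2\le C|e_k|_2|e_k|_{H^d}=C(1+\lambda_k)^{d/2}$, and Weyl's law gives $1+\lambda_k\ge ck^{2/d}$. Since $\gamma_j>d$,
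\begin{equation}\label{sum}
\sum_k|h_{jk}|_\infty^2\le C\sum_kk^{1-2\gamma_j/d}<\infty .
\end{equation}
The Stratonovich term has the It\^o form
\[
\sigma_jz\circ dW_j=\sum_kh_{jk}z\,d\beta^j_k+\frac12\sum_kh_{jk}^2z\,dt .
\]
So, with $b_j=-\mu_j+\frac12\sum_kh_{jk}^2\in L^\infty$, each equation in \eqref{GM} is of the type
\begin{equation}\label{lin}
dz=(r_j\Delta z+b_jz+f)\,dt+\sum_kh_{jk}z\,d\beta^j_k,\qquad z(0)=z_0 .
\end{equation}
A \emph{source} is a progressively measurable $f$ with paths in $L^1(0,T;L^2)$. We denote the solution of \eqref{lin} by $S_j(z_0,f)$. By Proposition \ref{linear}, the map $S_j$ is linear and preserves nonnegativity. It is also \emph{causal}: sources which agree before a stopping time give solutions which agree up to that time.

\begin{proof}[Proof of Theorem \ref{main}]
\

\smallskip\noindent\textbf{Step I. Reduction to one equation.}
Let $U=S_1(u_0,0)\ge0$ be given by Proposition \ref{linear}(c). Since $H^{2-\rho}\subset H^{4/5}\subset L^{10}$, its paths lie in $L^2(0,T;L^{10})$. Let $\CP$ be the set of nonnegative adapted processes with paths in $\X$. For $y\in\CP$ define
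\[
V(y)=S_2\big(v_0,\kappa_v(U+y)^2\big),\qquad F(y)=\kappa_u\frac{(U+y)^2}{V(y)} .
\]
As $(U+y)^2\ge U^2$, we have a bound which does not depend on $y$:
\begin{equation}\label{zeta}
1/V(y)\le\zeta:=1/V(0).
\end{equation}
By Proposition \ref{inh}(b) with $q=4$, the adapted nondecreasing process
\[
\Lambda_t=\sup_{s\le t}|\zeta(s)|_4+\int_0^t\big(|U|_{10}^2+|U^2\zeta^5|_1\big)\,ds
\]
is finite on $[0,T]$ almost surely. H\"older's inequality gives
\begin{equation}\label{Fbound}
|F(y)|_2\le C|U+y|_{10}^2\,|\zeta|_4,
\end{equation}
so $F(y)$ is a source. Therefore $(U+w,V(w))$ is a strong solution as soon as $w\in\CP$ satisfies
\begin{equation}\label{FP}
w=S_1(0,F(w)).
\end{equation}

\smallskip\noindent\textbf{Step II. The truncated operator.}
For $R\in\mathbb N$ and $y\in\CP$ put $[y]_t=\big(\int_0^t|y|_{24}^2\,ds\big)^{1/2}$, which is at most $C\|y\|_t$. Define the stopping times
\[
T_R=T\wedge\inf\{t:\Lambda_t>R\},\qquad \tau_R(y)=T_R\wedge\inf\{t:[y]_t\ge R\}.
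\]
With $\phi(x)=\min\{1,(2-x)^+\}$, let $\Pi_Ry(t)=\phi([y]_t/R)\,y(t)$. Then
\begin{equation}\label{cut}
0\le\Pi_Ry\le y,\qquad[\Pi_Ry]_T\le2R,\qquad[\Pi_Ry_1-\Pi_Ry_2]_t\le5[y_1-y_2]_t .
\end{equation}
The last inequality holds because, at each time $s\le t$,
\[
|\Pi_Ry_1-\Pi_Ry_2|\le|y_1-y_2|+\frac{[y_1-y_2]_t}{R}\sum_{i=1,2}y_i\mathbf 1_{\{[y_i]_s<2R\}} .
\]
Now set
\[
\ST_Ry=S_1\big(0,\mathbf 1_{[0,T_R)}F(\Pi_Ry)\big).
\]
By \eqref{Fbound} and \eqref{cut}, this source is bounded in $L^1(0,T;L^2)$ by a deterministic constant $C_R$. By Proposition \ref{linear}, $\ST_R$ therefore maps $\CP$ into
\[
\CM=\{y\in\CP:\EE\|y\|_T^2<\infty\},
\]
which is a closed subset of $L^2(\Omega;\X)$. By causality,
\begin{equation}\label{agree}
\ST_Ry=S_1(0,F(y))\quad\text{on }[0,\tau_R(y)].
\end{equation}

\smallskip\noindent\textbf{Step III. The fixed point and its bound.}

\begin{claim}\label{c1}
The map $\ST_R$ has a unique fixed point $w_R\in\CM$. If $y\in\CP$ satisfies \eqref{FP} on $[0,\tau_R(y)]$, then $y=w_R$ on this interval, and $\tau_R(y)=\tau_R(w_R)$.
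\end{claim}

\begin{proof}
Let $y_1,y_2\in\CP$ and let $\tau$ be a stopping time. We apply Proposition \ref{linear}(a), Proposition \ref{lip} and \eqref{cut}, and then the interpolation inequality $|z|_{24}^2\le\ep|\nabla z|_2^2+C_\ep|z|_2^2$. This gives
\begin{align*}
\EE\|\ST_Ry_1-\ST_Ry_2\|^2_{t\wedge\tau}&\le C_R\,\EE[y_1-y_2]^2_{t\wedge\tau}\\
&\le\frac18\,\EE\|y_1-y_2\|^2_{t\wedge\tau}+K_R\int_0^t\EE\|y_1-y_2\|^2_{s\wedge\tau}\,ds
\end{align*}
for some $K_R>0$. Put $d_\tau(y_1,y_2)^2=\sup_{t\le T}e^{-8K_Rt}\,\EE\|y_1-y_2\|^2_{t\wedge\tau}$. Then
\[
d_\tau(\ST_Ry_1,\ST_Ry_2)\le\tfrac12\,d_\tau(y_1,y_2).
\]
For $\tau=T$, Banach's fixed point theorem gives $w_R$. For the second assertion take $\tau=\tau_R(y)$. By \eqref{agree}, $y=\ST_Ry$ on $[0,\tau]$. So $d_\tau(y,w_R)$ is finite and at most half of itself. Hence $y=w_R$ on $[0,\tau]$, and the two stopping times coincide by their definition.
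\end{proof}

\begin{claim}\label{c2}
We have $\EE\|w_R\|_T^2\le CD$, with $C$ independent of $R$.
\end{claim}

\begin{proof}
Proposition \ref{act} applies to $w_R$ with $g=(U+\Pi_Rw_R)^2\le2U^2+2w_R^2$. Together with Proposition \ref{linear}(c) it gives
\[
\EE\|w_R\|_t^2\le CD+C\int_0^t\EE\|w_R\|_s^2\,ds .
\]
Since $w_R\in\CM$, Gronwall's lemma applies.
\end{proof}

\noindent\textbf{Step IV. Conclusion.}
Write $\tau_R=\tau_R(w_R)$. By \eqref{agree}, $w_R$ satisfies \eqref{FP} on $[0,\tau_R]$. If $R<R'$, then $\tau_R(w_{R'})\le\tau_{R'}$, so Claim \ref{c1} applies to $y=w_{R'}$. It shows that $\tau_R\le\tau_{R'}$ and that $w_{R'}=w_R$ on $[0,\tau_R]$. By Claim \ref{c2},
\[
\PP(\tau_R<T)\le\PP(\Lambda_T>R)+CDR^{-2}\longrightarrow0 .
\]
Thus, almost surely, $\tau_R=T$ for large $R$, and the sequence $(w_R)$ is eventually constant. Its limit $w\in\CP$ satisfies \eqref{FP} by causality, and $\EE\|w\|_T^2\le CD$ by Fatou's lemma.

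So $(u,v)=(U+w,V(w))$ is a strong solution with properties (i) and (ii). Proposition \ref{linear}(c) and the bound on $w$ give
\[
\EE\sup_{t\le T}|u|^2_{H^{1-\rho}}+\EE\int_0^T|u|^2_{H^{2-\rho}}\,dt\le CD .
\]
This implies the first estimate in (iii), because $\nabla:H^{1-s}\to H^{-s}$ is bounded for $0\le s<\frac12$ \cite[Chapter 1, \S\S11--12]{LM}. The second follows from Proposition \ref{linear}(a) with $m=1$, because $|u^2|_2\le C|u|^2_{H^{2-\rho}}$. Finally, (iv) is Proposition \ref{inh}(b) with $q=p$.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

We regularize with the Neumann heat semigroup $P_\ep=e^{-\ep A}$. It preserves nonnegativity, constants and integrals, contracts every $L^q$, and tends strongly to the identity in every $H^\alpha$. If $z$ solves \eqref{lin}, then $P_\ep z$ is an It\^o process in $H^2\subset C(\overline\CO)$. So the ordinary It\^o formula in Hilbert spaces applies to integral functionals of $P_\ep z$.

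\subsection{Properties of the equation \eqref{lin}}

\begin{proposition}\label{linear}
Let $z_0\in L^1(\Omega,\mathcal F_0;L^2)$ and let $f$ be a source. Then \eqref{lin} has a unique solution $z=S_j(z_0,f)$ with paths in $\X$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $m=1,2$ and every stopping time $\tau$,
\[
\EE\|z\|_\tau^m\le C\,\EE\Big(|z_0|_2+\int_0^\tau|f|_2\,dt\Big)^m .
\]
\item If $z_0\ge0$ and $f\ge0$, then $z\ge0$.
\item For $j=1$, $f=0$ and initial value $u_0$, there is a unique solution $U$ with paths in $C([0,T];H^{1-\rho})\cap L^2(0,T;H^{2-\rho})$. It is nonnegative, and
\[
\EE\sup_{t\le T}|U|^2_{H^{1-\rho}}+\EE\int_0^T|U|^2_{H^{2-\rho}}\,dt\le C\,\EE|u_0|^2_{H^{1-\rho}} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=0$ or $s=\rho-1$. By \eqref{sum} and interpolation,
\[
2(b_jz,z)_{H^{-s}}+\sum_k|h_{jk}z|^2_{H^{-s}}\le C|z|_2^2\le r_j|z|^2_{H^{1-s}}+C|z|^2_{H^{-s}} .
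\]
So Theorem \ref{var} applies in the triple $H^{1-s}\subset H^{-s}\subset H^{-1-s}$. It gives uniqueness, existence when $|z_0|_2$ and $|f|_2$ are bounded, and (c) except for the sign of $U$.

For bounded data, It\^o's formula shows that $X=|z|_2^2+2r_j\int_0^t|\nabla z|_2^2$ satisfies the assumptions of Lemma \ref{gron} with $q=2$ and $a=|f|_2$. This gives (a). General data are approximated by $z_0\mathbf 1_{\{|z_0|_2\le n\}}$ and $f\mathbf 1_{\{|f|_2\le n\}}$. Apply (a) to differences, stopping when $\int_0^t|f|_2$ reaches a given level. It follows that the solutions converge in probability in $\X$. The limit solves \eqref{lin}, and it satisfies (a) by Fatou's lemma.

For (b) we may assume bounded data, and we use the standard convexity argument. Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(x)=\min\{x^-,1\}$. Then $\psi\ge0$ vanishes exactly on $[0,\infty)$, $\psi'\le0$, and $|x\psi'|+x^2\psi''\le C\psi$. In It\^o's formula for $\int_\CO\psi(P_\ep z)$, the terms coming from $\Delta z$ and $f$ are nonpositive. Drop them, take expectations, and let $\ep\to0$, using that $\psi''$ is bounded and continuous. We get
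\[
\EE\int_\CO\psi(z(t))\le\EE\int_0^t\!\!\int_\CO\Big(b_jz\psi'(z)+\frac12\sum_kh_{jk}^2z^2\psi''(z)\Big)\le C\int_0^t\EE\int_\CO\psi(z).
\]
Hence $z\ge0$ by Gronwall's lemma. Finally, by Theorem \ref{var}, $U$ is the limit of the nonnegative processes $S_1(P_\ep u_0,0)$.
\end{proof}

The remaining uses of It\^o's formula are all instances of one identity.

\begin{lemma}\label{ito}
Let $z_j=S_j(z_{0,j},f_j)$, $j=1,2$, have nonnegative data, and put $z_j^\ep=\ep+P_\ep z_j$. Let $\Phi\ge0$ be smooth on $(0,\infty)^2$, with
\begin{equation}\label{growth}
|x_j\partial_j\Phi|+|x_j^2\partial_j^2\Phi|\le C\Phi,\qquad j=1,2 .
\end{equation}
Then $I=\int_\CO\Phi(z_1^\ep,z_2^\ep)\,dx$ satisfies
\[
dI=\int_\CO\Big(\sum_j\partial_j\Phi\,P_\ep f_j-\sum_{i,j}r_j\,\partial_i\partial_j\Phi\,\nabla z_i^\ep\cdot\nabla z_j^\ep\Big)dx\,dt+J\,dt+dM .
\]
Here $M$ is a continuous local martingale, $|J|\le CI$ and $d\langle M\rangle\le CI^2dt$, with $C$ independent of $\ep$.
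\end{lemma}

\begin{proof}
Apply It\^o's formula and integrate by parts. Since the two noises are independent, the identity holds with
\begin{align*}
J&=\sum_j\int_\CO\Big(\partial_j\Phi\,P_\ep(b_jz_j)+\frac12\,\partial_j^2\Phi\sum_k\big(P_\ep(h_{jk}z_j)\big)^2\Big)dx,\\
dM&=\sum_{j,k}\Big(\int_\CO\partial_j\Phi\,P_\ep(h_{jk}z_j)\,dx\Big)d\beta^j_k .
\end{align*}
As $z_j\ge0$, we have $|P_\ep(hz_j)|\le|h|_\infty z_j^\ep$ for every bounded $h$. Now use \eqref{growth} and \eqref{sum}.
\end{proof}

\subsection{Uniform bounds on the inhibitor}

\begin{proposition}\label{inh}
Let $g\ge0$ be a source.
\begin{enumerate}[label=(\alph*)]
\item For every stopping time $\tau$, the process $Z=S_2(0,g)$ satisfies
\[
\EE\sup_{t\le\tau}|Z|_{12}\le C\,\EE\int_0^\tau|g|_{12}\,dt .
\]
\item Let $v=S_2(v_0,g)$, $\xi=1/v$ and $1\le q\le p$. Then
\[
\EE\sup_{t\le T}|\xi|_q^q+\EE\int_0^T\!\!\int_\CO\big(\xi^{q+2}|\nabla v|^2+g\,\xi^{q+1}\big)\,dx\,dt\le C\,\EE|\xi_0|_q^q .
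\]
In particular, almost surely, $v(t)>0$ a.e.\ for every $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\Phi=x_2^{12}$ in Lemma \ref{ito}. The gradient term is nonpositive, and the source term is at most $12|g|_{12}I^{11/12}$. Apply Lemma \ref{gron} with $q=12$ and $m=1$. Then let $\ep\to0$ by Fatou's lemma.

(b) Take $\Phi=x_2^{-q}$, and put $\xi^\ep=1/v^\ep$. The process
\[
X=|\xi^\ep|_q^q+\int_0^t\!\!\int_\CO\Big(q(q+1)r_v(\xi^\ep)^{q+2}|\nabla v^\ep|^2+q(\xi^\ep)^{q+1}P_\ep g\Big)dx\,ds
\]
satisfies $X\ge I$ and $dX=J\,dt+dM$. By Jensen's inequality, $X_0\le|\xi_0|_q^q$. Lemma \ref{gron}, with both exponents equal to $1$ and $a=0$, gives $\EE\sup_tX_t\le C\,\EE|\xi_0|_q^q$. Again let $\ep\to0$ by Fatou's lemma.
\end{proof}

\subsection{Uniform bounds on the activator}

\begin{proposition}\label{act}
Let $g\ge0$ be a source and $v=S_2(v_0,\kappa_vg)$. Let $f$ be a source with $0\le f\le\kappa_ug/v$ and $\EE(\int_0^T|f|_2\,dt)^2<\infty$. Then $w=S_1(0,f)$ satisfies
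\[
\EE\|w\|_t^2\le C\,\EE|\xi_0|_1+C\,\EE\int_0^t|g|_1\,ds,\qquad t\le T .
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{ito} to $(w,v)$ with
\[
\Phi(w,v)=w^2(L+\theta),\qquad\theta=\frac1{1+v},\qquad L=1+\frac{(r_u+r_v)^2}{4r_ur_v} .
\]
Condition \eqref{growth} holds because $\theta\le1$ and $v\theta\le1$. Omitting the index $\ep$ for a moment, the quadratic form in the gradients is
\begin{multline*}
2r_u(L+\theta)|\nabla w|^2-2(r_u+r_v)\,w\theta^2\,\nabla w\cdot\nabla v+2r_vw^2\theta^3|\nabla v|^2\\
\ge\Big(2r_uL-\frac{(r_u+r_v)^2}{2r_v}\,\theta\Big)|\nabla w|^2\ge2r_u|\nabla w|^2 .
\end{multline*}
With $\theta^\ep=1/(1+v^\ep)$, the integrand coming from the sources is at most
\[
G^\ep=2(L+1)\,w^\ep P_\ep f-\kappa_v(w^\ep\theta^\ep)^2P_\ep g .
\]
Lemma \ref{gron} with $q=m=1$, applied to $X=I+2r_u\int_0^t|\nabla w^\ep|_2^2$, therefore gives
\begin{equation}\label{weps}
\EE\|w^\ep\|_t^2\le C\ep^2+C\,\EE\int_0^t\!\!\int_\CO(G^\ep)^+\,dx\,ds .
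\end{equation}

As $\ep\to0$, $G^\ep$ converges in measure on $\Omega\times[0,T]\times\CO$ to
\[
G=2(L+1)wf-\kappa_v(w\theta)^2g .
\]
Moreover $w^\ep P_\ep f\to wf$ in $L^1$ of this space by dominated convergence, because $\EE\int_0^T(1+|w|_2)|f|_2\,dt<\infty$ by Proposition \ref{linear}(a). Since $(G^\ep)^+\le2(L+1)w^\ep P_\ep f$, it follows that $(G^\ep)^+\to G^+$ in $L^1$.

Put $\xi=1/v$ and note that $\xi=\theta(1+\xi)$. Completing the square in $w\theta$, we find
\[
G\le g\Big(2(L+1)\kappa_u(1+\xi)\,w\theta-\kappa_v(w\theta)^2\Big)\le\frac{(L+1)^2\kappa_u^2}{\kappa_v}\,g\,(1+\xi)^2 .
\]
So \eqref{weps} and Fatou's lemma give $\EE\|w\|_t^2\le C\,\EE\int_0^t\int_\CO(g+g\xi^2)$. The contribution of $g\xi^2$ is at most $C\,\EE|\xi_0|_1$, by Proposition \ref{inh}(b) with $q=1$.
\end{proof}

\subsection{Lipschitz continuity of the reaction term}
We use the notation of Steps I and II.

\begin{proposition}\label{lip}
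Let $y_1,y_2\in\CP$ satisfy $[y_i]_T\le2R$, and let $\tau\le T_R$ be a stopping time. Then
\[
\EE\Big(\int_0^\tau|F(y_1)-F(y_2)|_2\,dt\Big)^2\le C_R\,\EE[y_1-y_2]_\tau^2 .
\]
\end{proposition}

\begin{proof}
Put $u_i=U+y_i$, $v_i=V(y_i)$, and
\[
v_{12}=S_2(v_0,\kappa_vu_1u_2),\qquad Z=S_2\big(0,\kappa_v(y_1-y_2)^2\big).
\]
Since $S_2$ is linear and positive, for all rational $\lambda$ we have
\[
v_1-2\lambda v_{12}+\lambda^2v_2=S_2\big((1-\lambda)^2v_0,\ \kappa_v(u_1-\lambda u_2)^2\big)\ge0 .
\]
Hence $v_{12}\le\sqrt{v_1v_2}$ a.e. For $\lambda=1$ the expression above equals $Z$, and so
\[
|\sqrt{v_1}-\sqrt{v_2}|\le\sqrt Z .
\]
By \eqref{zeta} and the mean value theorem for $x\mapsto x^{-2}$, we get $|1/v_1-1/v_2|\le2\zeta^{3/2}\sqrt Z$. H\"older's inequality with $\frac1\ell=\frac12-\frac1{24}=\frac{11}{24}$ now gives
\begin{equation}\label{diff}
|F(y_1)-F(y_2)|_2\le C|(u_1+u_2)\zeta|_\ell\,|y_1-y_2|_{24}+C|u_2^2\zeta^{3/2}|_\ell\,|Z|_{12}^{1/2}.
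\end{equation}
Each of the numbers $\frac1{10}+\frac14$, $\frac2{24}+\frac38$ and $\frac3{10}+\frac7{50}$ is at most $\frac{11}{24}$. So, by H\"older's inequality again,
\begin{align*}
|u_i\zeta|_\ell&\le C|u_i|_{10}\,|\zeta|_4,\\
|y_2^2\zeta^{3/2}|_\ell&\le|y_2|_{24}^2\,|\zeta|_4^{3/2},\\
|U^2\zeta^{3/2}|_\ell&\le C|U^2\zeta^5|_1^{3/10}\,|U^2|_5^{7/10}\le C\big(|U^2\zeta^5|_1+|U|_{10}^2\big).
\end{align*}
Recall that $\Lambda_t\le R$ for $t<T_R$. Hence the first line is bounded by $C_R$ in $L^2(0,T_R)$, and the other two are bounded by $C_R$ in $L^1(0,T_R)$. Integrating \eqref{diff}, we obtain
\[
\int_0^\tau|F(y_1)-F(y_2)|_2\,dt\le C_R\Big([y_1-y_2]_\tau+\sup_{t\le\tau}|Z|_{12}^{1/2}\Big).
\]
Finally, $\EE\sup_{t\le\tau}|Z|_{12}\le C\,\EE[y_1-y_2]_\tau^2$ by Proposition \ref{inh}(a).
\end{proof}

\section{Pathwise Uniqueness in Dimensions One and Two}\label{sec:uniq}

The construction also gives uniqueness, with no moment assumption on the competing solution.

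\begin{theorem}
Under Hypotheses \ref{noise} and \ref{data}, any two strong solutions of \eqref{GM} with the same noise and initial data are indistinguishable.
\end{theorem}

\begin{proof}
Let $(u,v)$ be a strong solution. The paths of $u$ lie in $L^2(0,T;L^{10})$, so $u^2$ is a source and $v=S_2(v_0,\kappa_vu^2)$. By Proposition \ref{inh}(b), $\sup_t|1/v|_4<\infty$ almost surely. Hence $\kappa_uu^2/v$ is a source too, and $y=S_1(0,\kappa_uu^2/v)$ belongs to $\CP$. Uniqueness in Proposition \ref{linear}(c) gives $u-y=U$. Thus $v=V(y)$, and $y$ satisfies \eqref{FP}. By Claim \ref{c1}, $y=w_R$ on $[0,\tau_R]$ for every $R$. So $y$ is the process $w$ of Step IV.
\end{proof}

\appendix

\section{Two Standard Tools}\label{app:tools}

The first tool is the linear case of the variational theory of Pardoux, Krylov and Rozovskii; see \cite{KR} and \cite[Theorems 4.2.4 and 4.2.5]{LR}.

\begin{theorem}\label{var}
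Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A:\mathcal V\to\mathcal V^*$ and $(\mathcal B_k):\mathcal V\to\ell^2(\mathcal H)$ be bounded and linear, with
\[
2\langle\mathcal Az,z\rangle+\sum_k|\mathcal B_kz|_{\mathcal H}^2\le C|z|_{\mathcal H}^2-c|z|_{\mathcal V}^2 .
\]
Let $z_0\in L^2(\Omega,\mathcal F_0;\mathcal H)$, and let $f\in L^2(\Omega\times[0,T];\mathcal V^*)$ be progressively measurable. Then the equation $dz=(\mathcal Az+f)\,dt+\sum_k\mathcal B_kz\,d\beta_k$, $z(0)=z_0$, has a unique adapted solution with paths in $C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V)$. It\^o's formula holds for $|z|_{\mathcal H}^2$, and
\[
\EE\sup_{t\le T}|z|_{\mathcal H}^2+\EE\int_0^T|z|_{\mathcal V}^2\,dt\le C\,\EE|z_0|_{\mathcal H}^2+C\,\EE\int_0^T|f|_{\mathcal V^*}^2\,dt .
\]
\end{theorem}

The second is the usual combination of the Burkholder--Davis--Gundy inequality with Gronwall's lemma.

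\begin{lemma}\label{gron}
Let $q\ge1$ and $m\in\{1,2\}$, and let $a\ge0$ be progressively measurable. Let $X\ge0$ satisfy $dX=B\,dt+dM$, where $M$ is a continuous local martingale and
\[
B\le K\big(X+aX^{1-1/q}\big),\qquad d\langle M\rangle\le KX^2dt .
\]
Then there is $C=C(K,T)$ such that, for every stopping time $\tau$,
\[
\EE\sup_{t\le\tau}X_t^{m/q}\le C\,\EE\Big(X_0^{1/q}+\int_0^\tau a\,dt\Big)^m .
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite, and put $Y=(X+\delta)^{1/q}$ with $\delta>0$. By It\^o's formula and concavity,
\[
Y_t\le Y_0+K\int_0^t(Y+a)\,ds+N_t,
\]
where $N$ is a local martingale with $N_0=0$ and $d\langle N\rangle\le KY^2dt$. Let $Y_t^*$ be the supremum of $Y$ up to the time $t\wedge\tau\wedge\inf\{s:Y_s\ge n\}$, so that $Y_t^*\le n+Y_0$. The Burkholder--Davis--Gundy inequality gives
\[
\EE(Y_t^*)^m\le C\,\EE\Big(Y_0+\int_0^\tau a\Big)^m+C\int_0^t\EE(Y_s^*)^m\,ds+C\,\EE\Big(Y_t^*\int_0^tY_s^*\,ds\Big)^{m/2}.
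\]
The last term is at most $\frac12\EE(Y_t^*)^m+C\int_0^t\EE(Y_s^*)^m\,ds$. Apply Gronwall's lemma, and let $n\to\infty$ and $\delta\to0$.
\end{proof}

\section{Dependence of the Constants on the Data}\label{app:const}

This appendix is not used in the proofs. It explains why each bound in Theorem \ref{main}(iii) involves both initial values.

The bound for $v$ must depend on $u_0$. Indeed $v\ge S_2(0,\kappa_vU^2)$, and replacing $u_0$ by $\lambda u_0$ multiplies the right-hand side by $\lambda^2$.

The bound for $u$ cannot in general be independent of $v_0$. Take $\rho=1$, $u_0=1$ and $v_0=\delta$, and suppose that $\EE\sup_t|u|_2^2$ stays bounded as $\delta\to0$. Integrating the equations over $\Omega\times\CO$ gives $\EE|u(t)|_1\ge c$, $\EE|v(t)|_1\le C(\delta+t)$, and the first inequality below. The second is the Cauchy--Schwarz inequality:
\[
\EE|u(T)|_1\ge c\int_0^T\EE\int_\CO\frac{u^2}{v}\,dx\,dt\ge c\int_0^T\frac{(\EE|u(t)|_1)^2}{\EE|v(t)|_1}\,dt\ge c\ln\Big(1+\frac T\delta\Big).
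\]
Letting $\delta\to0$ gives a contradiction.

\end{document}
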